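\documentclass[times,sort&compress,3p]{elsarticle}
\journal{}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the characterization of ordered bivariate distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Arnold, Molchanov and Ziegel described the joint distributions of two
  almost surely ordered random variables by means of symmetric copulas
  with a prescribed diagonal section. This note gives a short
  self-contained proof of their theorem for arbitrary marginals. The
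  copula is written down as a supremum, so the proof needs neither
  Sklar's theorem, nor order statistics, nor generalized inverses, nor a
  separate treatment of atoms. The same supremum, taken over the
  diagonal, yields their sharp lower bound on the joint distribution
  function, and from it the smallest value of Kendall's $\tau$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $(X_1,X_2)$ be a random vector with joint cumulative distribution
function (cdf) $F$ and marginal cdfs $F_1$ and $F_2$. Call the vector,
and also $F$, \emph{ordered} if $\prob(X_1\geq X_2)=1$. The main theorem
of Arnold, Molchanov and Ziegel \cite[Theorem~2]{AMZ} characterizes
ordered cdfs in terms of symmetric copulas. Our aim is to prove it by a
simpler argument, with no assumption on $F_1$ and $F_2$.

We start from the elementary fact that the order can be read off the
diagonal of $F$.

\begin{proposition}
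  \label{prop:diag}
  The cdf $F$ is ordered if and only if $F(x,x)=F_1(x)$ for all
  $x\in\R$. In this case $F(x_1,x_2)=F_1(x_1)$ whenever $x_1\leq x_2$,
  and $F_1\leq F_2$.
\end{proposition}
\begin{proof}[\textnormal{\textbf{Proof}}]
  We have $F_1(x_1)-F(x_1,x_2)=\prob(X_1\leq x_1,X_2>x_2)$. If $F$ is
  ordered, this vanishes for $x_1\leq x_2$, and so
  $F_1(x)=F(x,x)\leq F_2(x)$. Conversely, $\{X_1<X_2\}$ is the union
  over rational $q$ of the events $\{X_1\leq q<X_2\}$, which have
  probabilities $F_1(q)-F(q,q)$.
\end{proof}

The proof in \cite{AMZ} passes, in both directions, through a
representation of $(X_1,X_2)$ as the order statistics of an exchangeable
pair; see also \cite{NS,LD,BDDF} for this approach to ordered vectors. It
obtains the copula from Sklar's theorem \cite{Sklar}. Here
Proposition~\ref{prop:diag} replaces the representation. From \cite{AMZ}
we keep only the averaging of $F$ with its transpose, which the statement
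of the theorem dictates. A reader who accepts Sklar's theorem needs
nothing else.

However, the bivariate Sklar theorem is a special case of the
characterization (Example~\ref{ex:sklar}), so citing it would leave out
the main difficulty. Its usual proofs fill the gaps left by atoms using
bilinear interpolation \cite[Section~2.3]{Nelsen}, randomization
\cite{Rue} or compactness \cite{DFS}. We use instead a single formula,
which is checked in the same way for all marginals.

The formula is Tankov's improved Fr\'echet lower bound \cite{Tankov}. He
proved by approximation, induction and a case analysis that this bound is
a copula when the values are prescribed on an increasing set. Weaker
sufficient conditions are given in \cite{BJV,BLMZ}, and minimal extensions
of finite subcopulas are studied in \cite{Carley}. We verify the copula
property by Topkis's observation \cite{Topkis} that maximizing over some
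of the variables preserves supermodularity; its one-line proof is
included. What this note adds is the combination of these two ideas and
its application to ordered vectors.

Section~\ref{sec:char} proves the characterization. The same formula
gives the sharp bounds of \cite[Theorem~6]{AMZ} in
Section~\ref{sec:bounds}, and Section~\ref{sec:corr} deduces the smallest
rank correlations. The maximum entropy and multivariate results of
\cite{AMZ} are not revisited.

\section{Characterization of ordered distributions}
\label{sec:char}

Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum, and
put $a^+=\max\{a,0\}$. A function $f$ is \emph{supermodular} if
\[
  f(p)+f(p')\leq f(p\wedge p')+f(p\vee p')
\]
for all $p,p'$. For two variables, this says exactly that $f$ has
nonnegative increments over rectangles, so every bivariate cdf is
supermodular. A \emph{copula} is a supermodular function $C$ on $[0,1]^2$
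with $C(u,0)=C(0,u)=0$ and $C(u,1)=C(1,u)=u$; equivalently, it is the cdf
of a pair of standard uniform variables. All cdfs are extended to
arguments in $\Rbar=[-\infty,\infty]$ by taking limits.

\begin{lemma}
  \label{lem:sup}
  Let $S$ be a bivariate cdf with marginals $S_1$ and $S_2$, and let
  $\Lambda$ be either $\Rbar^2$ or its diagonal. Then
  \begin{equation}
    \label{eq:sup}
    C(u,v):=\sup_{(s,t)\in\Lambda}
    \big\{S(s,t)-(S_1(s)-u)^+-(S_2(t)-v)^+\big\},\quad u,v\in[0,1],
  \end{equation}
  is a copula, and $C(S_1(x),S_2(y))\leq S(x,y)$ for all $x,y$, with
  equality if $(x,y)\in\Lambda$.
\end{lemma}
\begin{proof}[\textnormal{\textbf{Proof}}]
  Denote the expression in braces by $\phi(z,w)$, where $z=(s,t)$ and
  $w=(u,v)$. Each of its three terms, taken with its sign, is
  supermodular in the two variables that it involves. Indeed, $S$ is a
  cdf, and the increment of $-(S_i(s)-u)^+$ over $(s,s']\times(u,u']$ is
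  the length of $(S_i(s),S_i(s')]\cap(u,u']$. Since $\Lambda$ is closed
  under $\wedge$ and $\vee$, for $z,z'\in\Lambda$ we get
  \[
    \phi(z,w)+\phi(z',w')
    \leq\phi(z\wedge z',w\wedge w')+\phi(z\vee z',w\vee w')
    \leq C(w\wedge w')+C(w\vee w').
  \]
  Taking the supremum over $z$ and $z'$ shows that $C$ is supermodular.

  From $S(s,t)\leq\min\{S_1(s),S_2(t)\}$ we get $\phi\leq\min\{u,v\}$,
  while $z=(-\infty,-\infty)$ and $z=(\infty,\infty)$ give $\phi=0$ and
  $\phi=u+v-1$. Thus $(u+v-1)^+\leq C(u,v)\leq\min\{u,v\}$, which forces
  the boundary values of a copula.

  The last assertion follows from the union bound
  \[
    S(s,t)\leq S(x,y)+(S_1(s)-S_1(x))^++(S_2(t)-S_2(y))^+,
  \]
  which is an equality for $(s,t)=(x,y)$.
\end{proof}

We can now prove the theorem of \cite{AMZ}. Put $G:=(F_1+F_2)/2$.

\begin{theorem}
  \label{thm:main}
  The vector $(X_1,X_2)$ is ordered if and only if $F_1\leq F_2$ and
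  there is a copula $\tilde C$, symmetric on the range of $G$, such that
  \begin{equation}
    \label{eq:diag}
    \tilde C(G(x),G(x))=F_1(x),\quad x\in\R,
  \end{equation}
  and, for all $x_1,x_2\in\R$,
  \begin{equation}
    \label{eq:main}
    F(x_1,x_2)=
    \begin{cases}
      F_1(x_1), & x_1\leq x_2,\\
      2\tilde C(G(x_1),G(x_2))-F_1(x_2), & x_1>x_2.
    \end{cases}
  \end{equation}
  The copula $\tilde C$ can be chosen symmetric on all of $[0,1]$.
\end{theorem}
\begin{proof}[\textnormal{\textbf{Proof}}]
  Sufficiency. The first line of \eqref{eq:main} gives $F(x,x)=F_1(x)$,
  so Proposition~\ref{prop:diag} applies.

  \noindent Necessity. Proposition~\ref{prop:diag} gives $F_1\leq F_2$
  and the first line of \eqref{eq:main}. The cdf
  $S(s,t):=(F(s,t)+F(t,s))/2$ is symmetric and has both marginals equal
  to $G$. Hence \eqref{eq:sup} with $\Lambda=\Rbar^2$ defines a symmetric
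  copula $\tilde C$, and for $x_1\geq x_2$,
  \[
    2\tilde C(G(x_1),G(x_2))=F(x_1,x_2)+F(x_2,x_1)=F(x_1,x_2)+F_1(x_2).
  \]
  This is the second line of \eqref{eq:main} if $x_1>x_2$, and
  \eqref{eq:diag} if $x_1=x_2$.
\end{proof}

The proof of the characterization is complete. The argument in \cite{AMZ}
also shows that every copula $\tilde C$ which is symmetric on the range of
$G$ and satisfies \eqref{eq:diag} does occur. This is not part of the
statement, but we recall the reason. Let $(V_1,V_2)$ have the cdf
$\tilde C(G(x_1),G(x_2))$, and consider the event
$\{V_1\vee V_2\leq x_1,\,V_1\wedge V_2\leq x_2\}$. For $x_1\leq x_2$ it
has probability $F_1(x_1)$ by \eqref{eq:diag}. For $x_1>x_2$ it is the
union of $\{V_1\leq x_1,V_2\leq x_2\}$ and $\{V_1\leq x_2,V_2\leq x_1\}$,
whose intersection has probability $F_1(x_2)$. So the right-hand side of
\eqref{eq:main} is the cdf of the ordered vector
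$(V_1\vee V_2,V_1\wedge V_2)$, and its marginals are $F_1$ and
$2G-F_1=F_2$.

\begin{example}[Two-point marginals]
  Let $X_1\geq X_2$ take values in $\{0,1\}$, with $\prob(X_1=0)=p$ and
  $\prob(X_2=0)=q$, and put $r=(p+q)/2$. The copula constructed in the
  proof of Theorem~\ref{thm:main} is
  \[
    \tilde C(u,v)=\max\big\{0,\;u+v-1,\;p-(r-u)^+-(r-v)^+\big\}.
  \]
\end{example}

\begin{example}[Sklar's theorem as a special case]
  \label{ex:sklar}
  Increasing homeomorphisms of the two axes turn any random pair into a
  pair with $X_1\in(1,2)$ and $X_2\in(0,1)$, which is ordered. Let
  $(U_1,U_2)$ have as its cdf any copula $\tilde C$ satisfying
  \eqref{eq:diag} and \eqref{eq:main}. At $x=1$, \eqref{eq:diag} reads
  $\tilde C(1/2,1/2)=0$, so the events $\{U_1>1/2\}$ and
  $\{U_2\leq1/2\}$ agree almost surely. Conditionally on them,
  $(2U_1-1,2U_2)$ has uniform marginals and the cdf
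  $C(u,v)=2\tilde C((1+u)/2,v/2)$. On $(1,2)\times(0,1)$, \eqref{eq:main}
  becomes $F(x_1,x_2)=C(F_1(x_1),F_2(x_2))$. Thus every proof of
  Theorem~\ref{thm:main} has to prove or cite the bivariate Sklar
  theorem.
\end{example}

\section{Sharp bounds on ordered cdfs}
\label{sec:bounds}

Fix cdfs $F_1\leq F_2$. Put $H:=F_2-F_1$ and
$m(a,b):=\inf_{a\leq s\leq b}H(s)$, and define
\begin{equation}
  \label{eq:L}
  L(x_1,x_2):=
  \begin{cases}
    F_1(x_1), & x_1\leq x_2,\\
    F_2(x_2)-m(x_2,x_1), & x_1\geq x_2.
  \end{cases}
\end{equation}
The next result is \cite[Theorem~6]{AMZ}. There it is derived from the
characterization, the minimality of the Bertino copula, and an extension
of the diagonal section across the gaps in the range of $G$. Nutz and Wang
\cite{NW} construct the same distribution as an optimal transport and
trace its history, which includes \cite{Rogers}. For continuous marginals,
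the result also follows from \cite[Theorem~1]{Tankov} and
Proposition~\ref{prop:diag}. We only need the second choice of $\Lambda$
in Lemma~\ref{lem:sup}.

\begin{theorem}
  \label{thm:bounds}
  Every ordered cdf $F$ with marginals $F_1$ and $F_2$ satisfies
  \[
    L(x_1,x_2)\leq F(x_1,x_2)\leq\min\{F_1(x_1),F_2(x_2)\},
    \quad x_1,x_2\in\R,
  \]
  and both bounds are themselves ordered cdfs with these marginals.
\end{theorem}
\begin{proof}[\textnormal{\textbf{Proof}}]
  The upper inequality holds for every joint cdf. The upper bound is a
  cdf with marginals $F_1,F_2$ and diagonal $F_1$, so it is ordered by
  Proposition~\ref{prop:diag}. In particular, ordered cdfs with these
  marginals exist.

  Let $F$ be any of them, and apply Lemma~\ref{lem:sup} with $S=F$ and
  with $\Lambda$ the diagonal. As $F(s,s)=F_1(s)$, the resulting copula is
  \begin{equation}
    \label{eq:Cstar}
    C_*(u,v)=\sup_{s\in\Rbar}\big\{\min\{F_1(s),u\}-(F_2(s)-v)^+\big\}.
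  \end{equation}
  The cdf $F_*(x_1,x_2):=C_*(F_1(x_1),F_2(x_2))$ has marginals $F_1$ and
  $F_2$. By the lemma, $F_*\leq F$ with equality on the diagonal. Hence
  $F_*$ is ordered, and $F_*=L$ for $x_1\leq x_2$, both by
  Proposition~\ref{prop:diag}. For $x_1>x_2$, put $u=F_1(x_1)$ and
  $v=F_2(x_2)$ in \eqref{eq:Cstar}. The expression in braces is
  nondecreasing for $s\leq x_2$, is nonincreasing for $s\geq x_1$, and
  equals $F_2(x_2)-H(s)$ on $[x_2,x_1]$. So $F_*=L$ there too.
\end{proof}

\section{Rank correlation coefficients}
\label{sec:corr}

In this section $F_1\leq F_2$ are continuous. By
Theorem~\ref{thm:bounds}, $C_*$ is then the smallest copula of an ordered
vector with these marginals, so the smallest Spearman's rho is
$12\int_{[0,1]^2}C_*(u,v)\diff u\diff v-3$. For Kendall's tau,
$\tau=4\,\E F(X_1,X_2)-1$, we recover \cite[Theorem~9]{AMZ} without the
description of the support of $L$ that is used there.

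\begin{theorem}
  The minimum of Kendall's tau over ordered vectors with continuous
  marginals $F_1$ and $F_2$ is $4\,\E F_1(X_2)-1$, and $L$ attains it.
\end{theorem}
\begin{proof}[\textnormal{\textbf{Proof}}]
  Every ordered vector satisfies $F(X_1,X_2)\geq F(X_2,X_2)=F_1(X_2)$
  almost surely, which gives the lower bound. Now let $F=L$. By
  \eqref{eq:L}, it remains to show that $m(X_2,X_1)=H(X_2)$ almost surely.

  Fix a rational $q$. By \eqref{eq:L},
  \[
    \prob(X_2\leq a,\,X_1>q)=m(a,q),\quad a\leq q.
  \]
  Since $H$ is continuous, $m(\cdot,q)$ is locally constant on the open
  set $O_q:=\{a<q:\;m(a,q)<H(a)\}$. Therefore the event
  $\{X_2\in O_q,\,X_1>q\}$ is null. If $m(X_2,X_1)<H(X_2)$, then by
  continuity $H(q)<H(X_2)$ for some rational $q\in(X_2,X_1)$, so one of
  these countably many null events occurs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMZ}
S.~Arnold, I.~Molchanov, J.~F. Ziegel, Bivariate distributions with ordered
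marginals, J. Multivariate Anal. 177 (2020) 104585; arXiv:1902.04299.

\bibitem{NS}
J.~Navarro, F.~Spizzichino, On the relationships between copulas of order
statistics and marginal distributions, Statist. Probab. Lett. 80 (2010)
473--479.

\bibitem{LD}
R.~Lebrun, A.~Dutfoy, Copulas for order statistics with prescribed margins,
J. Multivariate Anal. 128 (2014) 120--133.

\bibitem{BDDF}
C.~Butucea, J.-F. Delmas, A.~Dutfoy, R.~Fischer, Maximum entropy
distribution of order statistics with given marginals, Bernoulli 24 (2018)
115--155.

\bibitem{Sklar}
A.~Sklar, Fonctions de r\'epartition \`a $n$ dimensions et leurs marges,
Publ. Inst. Statist. Univ. Paris 8 (1959) 229--231.

\bibitem{Nelsen}
R.~B. Nelsen, An Introduction to Copulas, 2nd Edition, Springer, New York,
2006.

\bibitem{Rue}
L.~R\"uschendorf, On the distributional transform, Sklar's theorem, and the
empirical copula process, J. Statist. Plann. Inference 139 (2009)
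3921--3927.

\bibitem{DFS}
F.~Durante, J.~Fern\'andez-S\'anchez, C.~Sempi, A topological proof of
Sklar's theorem, Appl. Math. Lett. 26 (2013) 945--948.

\bibitem{Tankov}
P.~Tankov, Improved Fr\'echet bounds and model-free pricing of multi-asset
options, J. Appl. Probab. 48 (2011) 389--403.

\bibitem{BJV}
C.~Bernard, X.~Jiang, S.~Vanduffel, A note on `Improved Fr\'echet bounds and
model-free pricing of multi-asset options' by Tankov (2011), J. Appl.
Probab. 49 (2012) 866--875.

\bibitem{BLMZ}
C.~Bernard, Y.~Liu, N.~MacGillivray, J.~Zhang, Bounds on capital
requirements for bivariate risk with given marginals and partial information
on the dependence, Depend. Model. 1 (2013) 37--53.

\bibitem{Carley}
H.~Carley, Maximum and minimum extensions of finite subcopulas, Comm.
Statist. Theory Methods 31 (2002) 2151--2166.

\bibitem{Topkis}
D.~M. Topkis, Minimizing a submodular function on a lattice, Oper. Res. 26
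(1978) 305--321.

\bibitem{NW}
M.~Nutz, R.~Wang, The directional optimal transport, Ann. Appl. Probab. 32
(2022) 1400--1420.

\bibitem{Rogers}
L.~C.~G. Rogers, Fastest coupling of random walks, J. London Math. Soc. (2)
60 (1999) 630--640.

\end{thebibliography}

\end{document}
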